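\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\title{A volume form on the $G$-Hilbert scheme:\\
the derived McKay correspondence\\ without the intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Step}[1]{\paragraph{\textsc{Step #1}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fie}{\varphi}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\D}{\operatorname{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
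\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{\mathbf RHom}}
\newcommand{\sHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\sExt}{\operatorname{\mathcal E\mathit{xt}}}
\newcommand{\sTor}{\operatorname{\mathcal T\mathit{or}}}
\newcommand{\GHom}{\operatorname{\hbox{$G$}-Hom}}
\newcommand{\GExt}{\operatorname{\hbox{$G$}-Ext}}
\newcommand{\GHilb}{\operatorname{\hbox{$G$}-Hilb}}

\begin{document}
\maketitle

\begin{abstract}
Bridgeland, King and Reid proved that the main component $Y$ of the
$G$-Hilbert scheme of an $n$-fold $M$ is a crepant resolution of $X=M/G$,
derived equivalent to the $G$-sheaves on $M$, provided that $\om_M$ is
equivariantly locally trivial and $\dim Y\times_XY\le n+1$. We give a short
proof of this theorem in full generality. It makes no use of the
intersection theorem of commutative algebra. Instead we resolve the diagonal
over the nonsingular locus of the normalisation of $Y$, and differentiate
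the resolution to get a volume form whose existence rules out singular
points.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

For a finite subgroup $G\subset\SL(2,\C)$, the McKay correspondence says
that the equivariant geometry of $\C^2$ is the geometry of the minimal
resolution of $\C^2/G$. This was made precise in K~theory by
Gonzalez-Sprinberg and Verdier \cite{GV}, and for derived categories by
Kapranov and Vasserot \cite{KV}. Reid \cite{R} conjectured an extension to
higher dimensions. For Abelian $G\subset\SL(3,\C)$, Nakamura \cite{Na} showed
that a Hilbert scheme of orbits provides a crepant resolution, and Ito and
Nakajima \cite{IN} obtained the correspondence in K~theory by resolving its
diagonal. The general threefold case is contained in a theorem of Bridgeland,
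King and Reid \cite{BKR}, of which this paper gives a simpler proof.

To state it, fix a nonsingular quasiprojective complex variety $M$ of
dimension $n\ge1$ and a finite group $G$ acting faithfully on $M$. We assume
throughout that $M$ is covered by invariant open sets carrying nowhere
vanishing invariant $n$-forms. Then the canonical sheaf $\om_X$ of $X=M/G$ is
a line bundle, and it pulls back to the $G$-sheaf $\om_M$.

A {\em $G$-cluster} is a finite invariant subscheme $Z\subset M$ for which
$H^0(\Oh_Z)$ is the regular representation. These are parametrised by a scheme
$\GHilb M$. Let $Y\subset\GHilb M$ be the closure of the set of free orbits,
with its reduced structure, and $\sZ\subset Y\times M$ the universal cluster,
with fibres $Z_y$. In the square
\[
\begin{CD}
\sZ @>q>> M\\
@VpVV @VV\pi V\\
Y @>\tau>> X
\end{CD}
\]
the projection $p$ is finite and flat, and the Hilbert--Chow morphism $\tau$
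is projective. Both $\tau$ and $q$ are isomorphisms over the open set
$X^\circ\subset X$ of free orbits. Writing $\D$ and $\D^G$ for the bounded
derived categories of coherent sheaves and $G$-sheaves, we have the functor
\[
\Phi=\R q_*\circ p^*\colon\D(Y)\longrightarrow\D^G(M).
\]

\begin{thm}[{\cite[Theorem~1.1]{BKR}}]
\label{main}
If\/ $\dim Y\times_XY\le n+1$, then $Y$ is nonsingular,
$\om_Y\cong\tau^*\om_X$, and $\Phi$ is an equivalence.
\end{thm}

The original proof studies a complex $Q$ on $Y\times Y$, the kernel of the
composite of $\Phi$ with its left adjoint. Nothing is known in advance about
the singularities of $Y$, so it needs two deep results valid over arbitrary
local $\C$-algebras. The first is the new intersection theorem, which confines
the support of $Q$ to the diagonal. The second is a regularity criterion
(Bridgeland and Maciocia \cite{BM}, Bridgeland and Iyengar \cite{BI}) that
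rests on the existence of big Cohen--Macaulay modules. The later accounts and
extensions known to us, including those of Van den Bergh \cite{VdB},
Huybrechts \cite[Chapter~13]{Hu} and Logvinenko \cite{Lo}, also go through the
intersection theorem.

We keep the complex $Q$ but use neither result. The new observation is that it
is enough to understand $Q$ over the nonsingular locus $U$ of the
normalisation of $Y$. There, elementary homological algebra shows that $Q$
resolves the diagonal. If $\fie_1,\dots,\fie_n$ are the matrices of a minimal
model of $Q$, then differentiating them in the second variable and restricting
to the diagonal gives an $n$-form
\[
\sigma=d\fie_1\wedge\dots\wedge d\fie_n.
\]
This is a K\"ahler form, defined even at singular points, and it has no zeros
on $U$. A normal variety carrying such a form is nonsingular. It follows that
$Q$ resolves the diagonal of $Y$ itself, and the theorem can be read off from
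this. In particular we need no spanning classes, indecomposability of
categories, Kodaira--Spencer maps or formal functions, and the quasiprojective
case requires no separate treatment.

The complex $Q$ and Lemma~\ref{ends} come from \cite{BKR} (compare also
\cite{IN}). Products like $\sigma$ occur in the formulas of Ang\'eniol and
Lejeune-Jalabert \cite{ALJ} for fundamental classes; see also L\"ark\"ang and
Wulcan \cite{LW}. The fact that such a form forces nonsingularity is the
normal case of a theorem of Nobile \cite{No}, and we include its short proof.
Other borrowings are noted where they occur.

\medskip

For $n\le3$ the hypothesis of Theorem~\ref{main} is automatic, since away from
the diagonal $Y\times_XY$ has dimension at most $2(n-1)$. In this range one
can also say which clusters lie in $Y$. Call a $G$-cluster $Z$ {\em locally
regular} if for each $m\in Z$ the stalk $\Oh_{Z,m}$ is the regular
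representation of the stabiliser of $m$.

\begin{thm}[{compare \cite[Theorem~1.2]{BKR}}]
\label{three}
If $n\le3$, then $Y$ is an open and closed subscheme of\/ $\GHilb M$, and its
points are exactly the locally regular clusters. If $n\le2$, or if $M=\C^3$
and $G\subset\SL(3,\C)$, then $Y=\GHilb M$.
\end{thm}

The last case, with Theorem~\ref{main}, is Nakamura's conjecture. Local
regularity is tacitly assumed in the proof of \cite[Lemma~8.1]{BKR}. The
example in Section~\ref{example} shows that on a general threefold it has to
be included in the definition of a cluster if $\GHilb M$ is to be irreducible.
This has no bearing on Theorem~\ref{main}.

%=======================================================================
\section{Complexes and $G$-sheaves}
%=======================================================================

This section fixes notation and recalls standard material. Points are closed
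points unless we say otherwise, and a {\em bundle} is a locally free sheaf of
finite rank.

\subsection{Complexes of bundles}
\label{minimal}

Let $F$ be a bounded complex of bundles on a variety, and write $F(s)$ for its
fibre at a point $s$. Near $s$ we can split off contractible summands until
all the differentials vanish at $s$. What remains is the {\em minimal model}
of $F$ at $s$, and its $j$th term is free of rank $\dim H_j(F(s))$.

The next statement is a form of the acyclicity lemma of Peskine and Szpiro
\cite{PS}. We only need it on a nonsingular variety, where it is easy.

\begin{lemma}
\label{acyclic}
Let $F=(F_n\to\dots\to F_0)$ be a complex of bundles on a nonsingular variety.
Suppose that for every $j$ the locus where $H_j(F(s))\ne0$ has codimension at
least $j$. Then $F$ is a resolution of $H_0(F)$, and no nonzero subsheaf of
$H_0(F)$ is supported in codimension greater than $n$.
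\end{lemma}

\begin{proof}
Minimal models show that the sheaf $H^j(F^\vee)$ is supported in codimension
at least $j$. Hence $\sExt^k(H^j(F^\vee),\Oh)=0$ for $k<j$, because grade
equals codimension on a nonsingular variety. The spectral sequence
\[
\sExt^k(H^j(F^\vee),\Oh)\ \Longrightarrow\ H_{j-k}(F)
\]
gives $H_i(F)=0$ for $i>0$.

At a generic point of the support of a nonzero subsheaf, $H_0(F)$ has depth
zero. By the Auslander--Buchsbaum formula, the codimension of that point
equals the projective dimension of the stalk, which is at most $n$.
\end{proof}

\subsection{Duality and clusters}

Taking invariants is an exact functor $[-]^G$ that commutes with base change.
On a quasiprojective scheme every coherent $G$-sheaf is a quotient of a
$G$-bundle. Thus objects of $\D^G(M)$ are represented by bounded complexes of
$G$-bundles. We write $\GExt^i$ for the invariant part of $\Ext^i_M$. Since
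$\om_M$ is equivariantly trivial near each orbit, Serre duality takes the form
\begin{equation}
\label{serre}
\GExt^i(A,B)\cong\GExt^{n-i}(B,A)^\vee
\end{equation}
for $A,B\in\D^G(M)$ with $B$ of finite support. This is local duality at the
points of that support, so it does not require $M$ to be projective.

\begin{lemma}
\label{ends}
For $G$-clusters $Z$ and $Z'$, the spaces $\GHom(\Oh_Z,\Oh_{Z'})$ and
$\GExt^n(\Oh_Z,\Oh_{Z'})$ are one dimensional if $Z=Z'$, and zero otherwise.
\end{lemma}

\begin{proof}
An equivariant map $\Oh_Z\to\Oh_{Z'}$ is determined by the image of $1$, which
is invariant and hence a constant. If this constant is nonzero then
$Z'\subset Z$, and the two are equal because they have the same length. The
claim for $\GExt^n$ follows by (\ref{serre}).
\end{proof}

%=======================================================================
\section{A criterion for nonsingularity}
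%=======================================================================

In this section $V$ is a normal complex variety of dimension $n$ and $U$ is
its nonsingular locus. By a {\em K\"ahler $n$-form} we mean a section of
$\bigwedge^n\Om_V$, where $\Om_V$ is the sheaf of K\"ahler differentials.
Locally it is a sum of terms $a\,dx_1\wedge\dots\wedge dx_n$ with $a$ and the
$x_i$ regular on $V$.

\subsection{Volume forms}

The following is a case of Nobile's theorem \cite{No}. The use of derivations
in its proof goes back to Zariski, Lipman \cite{Li} and Seidenberg \cite{Se}.

\begin{lemma}
\label{volume}
If $V$ has a K\"ahler $n$-form $\sigma$ with no zeros on $U$, then $V$ is
nonsingular.
\end{lemma}

\begin{proof}
Let $A$ be the local ring of $V$ at a point. For any
$\alpha\in\bigwedge^n\Om_A$, the rational function $\alpha/\sigma$ is regular
in codimension one, so lies in $A$. Expanding the numerator of
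$\sigma/\sigma=1$, we find $x_1,\dots,x_n\in A$ such that
$dx_1\wedge\dots\wedge dx_n/\sigma$ is a unit. Therefore
\[
\partial_if=\frac{dx_1\wedge\dots\wedge df\wedge\dots\wedge dx_n}
{dx_1\wedge\dots\wedge dx_n}\qquad\text{($df$ in the $i$th place)}
\]
defines derivations $\partial_i\colon A\to A$ with
$\partial_ix_j=\delta_{ij}$. They give a splitting
$\Om_A=\bigoplus A\,dx_i\oplus T$, where $T$ is the torsion submodule. We must
show that $T=0$.

Let $I\ne0$ be the annihilator of $T$. The Lie derivative $L_i$ along
$\partial_i$ acts on $\Om_A$ and satisfies
\[
L_i(a\theta)=(\partial_ia)\theta+aL_i\theta.
\]
If $a\theta=0$ this gives $a^2L_i\theta=0$, so $L_iT\subset T$. Taking
$a\in I$ and $\theta\in T$ in the same formula then gives
$\partial_iI\subset I$. Now the $x_i$ are a transcendence basis of the
function field, so $I$ contains a nonzero polynomial in $x_1,\dots,x_n$: take
the constant term of an equation of least degree over $\C[x_1,\dots,x_n]$ for
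a nonzero element of $I$. Some iterated derivative of this polynomial is a
nonzero constant. Hence $I=A$ and $T=0$.
\end{proof}

\subsection{Differentiating a resolution of the diagonal}

\begin{prop}
\label{criterion}
Let $Q=(Q_n\to\dots\to Q_0)$ be a complex of bundles on $V\times V$. Suppose
that
\begin{enumerate}
\item[\rm(i)] $Q|_{U\times U}$ is a resolution of the structure sheaf of the
diagonal of $U$;
\item[\rm(ii)] $H_0(Q(v,v))$ and $H_n(Q(v,v))$ are one dimensional for all
$v\in V$.
\end{enumerate}
Then $V$ is nonsingular.
\end{prop}

\begin{proof}
Fix $v\in V$ and replace $Q$ by its minimal model at $(v,v)$. After shrinking
$V$, this is defined on a neighbourhood of the diagonal. Its differentials are
matrices $\fie_i\colon Q_i\to Q_{i-1}$, and by (ii) both $Q_0$ and $Q_n$ have
rank one. Let $d\fie_i$ be the matrix of K\"ahler $1$-forms on $V$ obtained by
differentiating $\fie_i$ along the second factor and restricting to the
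diagonal. The matrix product
\[
\sigma=d\fie_1\wedge\dots\wedge d\fie_n
\]
has size $1\times1$, so is a K\"ahler $n$-form. By Lemma~\ref{volume} it is
enough to show that $\sigma$ is nonzero at each $u\in U$.

Let $F$ be the restriction of $Q$ to $\{u\}\times U$, localised at $u$. The
diagonal is flat over the first factor, so by (i) $F$ is a free resolution of
the residue field of $\Oh_{U,u}$. The value of $d\fie_i$ on a tangent vector
$\xi\in T_uU$ is the derivative $\xi(\fie_i)$ of the $i$th matrix of $F$.
Differentiating $\fie^2=0$ shows that $\xi(\fie)$ anticommutes with $\fie(u)$,
so it induces maps
\[
a_\xi\colon H_i(F(u))\to H_{i-1}(F(u)).
\]
These do not depend on the choice of free resolution. Indeed, if
$g\colon F\to F'$ is a homotopy equivalence, then differentiating
$\fie'g=g\fie$ at $u$ gives
\[
\xi(\fie')\,g-g\,\xi(\fie)=\xi(g)\,\fie-\fie'\,\xi(g),
\]
and the right-hand side takes cycles to boundaries.

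We may therefore compute $a_\xi$ from the Koszul complex of a system of local
coordinates. There $H_i=\bigwedge^iT_u^*U$ and $a_\xi$ is contraction with
$\xi$. Thus $a_{\xi_1}\cdots a_{\xi_n}\colon H_n\to H_0$ is a nonzero
alternating function of $\xi_1,\dots,\xi_n$. Since $F_n$ and $F_0$ have rank
one, $H_n=F_n(u)$ and $H_0=F_0(u)$, so this function is the matrix product
$\xi_1(\fie_1)\cdots\xi_n(\fie_n)$. Antisymmetrising gives
\[
\sigma(\xi_1,\dots,\xi_n)=n!\;\xi_1(\fie_1)\cdots\xi_n(\fie_n),
\]
which is nonzero when the $\xi_i$ form a basis.
\end{proof}

%=======================================================================
\section{The adjoint and the kernel}
%=======================================================================

We return to the notation of the introduction. Nothing in this section uses
the bound on $\dim Y\times_XY$.

\subsection{The left adjoint}

Let $W$ be the relative dualising sheaf of the finite flat map $p$, that is,
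the $G$-sheaf on $\sZ$ with $p_*W=(p_*\Oh_\sZ)^\vee$. Define
$\Psi\colon\D^G(M)\to\D(Y)$ by
\[
\Psi N=\bigl[p_*(W\otimes^{\LL}\LL q^*N)\bigr]^G
\]
(compare Van den Bergh \cite[Section~6.3]{VdB}). If $N$ is a $G$-bundle then
$\Psi N$ is the dual of the bundle $[p_*q^*N^\vee]^G$. So for a bounded
complex $N$ of $G$-bundles and $E\in\D(Y)$, the projection formula gives
\[
\RHom_Y(\Psi N,E)=\R\Gamma(\sZ,q^*N^\vee\otimes p^*E)^G=\RHom_M(N,\Phi E)^G.
\]
Thus $\Psi$ is left adjoint to $\Phi$, and the adjunction is compatible with
restriction to open subsets of $X$.

\subsection{The kernel}

Choose a resolution
\[
0\to P_n\to\dots\to P_1\to P_0\to\Oh_\sZ\to0
\]
by $G$-bundles on $Y\times M$, starting with the quotient map from
$P_0=\Oh_{Y\times M}$. We can stop at $P_n$ because $\sZ$ is flat over $Y$ and
$M$ is nonsingular of dimension $n$. Now apply $\Psi$ to this family. That is,
using the maps
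\[
Y\times Y\xleftarrow{\ \bar p=1\times p\ }Y\times\sZ
\xrightarrow{\ \bar q=1\times q\ }Y\times M,
\]
define a complex of bundles $Q=(Q_n\to\dots\to Q_0)$ on $Y\times Y$ by
\[
Q=\bigl[\bar p_*(\pr_\sZ^*W\otimes\bar q^*P)\bigr]^G,
\qquad\text{so that}\qquad
Q^\vee=[\bar p_*\bar q^*P^\vee]^G.
\]
Since $\bar p$ is finite and flat, these formulas commute with base change.
Write $\Delta\subset Y\times Y$ for the diagonal.

\begin{lemma}
\label{kernel}
The complex $Q$ has the following properties.
\begin{enumerate}
\item[\rm(a)] $\Psi\Phi\cong\R\pr_{2*}(Q\otimes\pr_1^*(-))$.
\item[\rm(b)] $H_j(Q(y,y'))$ is dual to $\GExt^j(\Oh_{Z_y},\Oh_{Z_{y'}})$.
\item[\rm(c)] $H_0(Q)=\Oh_\Delta$.
\item[\rm(d)] $H_n(Q|_\Delta)\cong\tau^*\om_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Phi E=\R\pr_{M*}(P\otimes\pr_Y^*E)$. As $\pr_M$ is flat, base
change gives $\LL q^*\Phi E=\R\pr_{\sZ*}(\bar q^*P\otimes\pr_Y^*E)$. Now
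tensor with $W$, apply $[p_*(-)]^G$ and use the projection formula.

(b) The fibre $Q^\vee(y,y')$ is the complex
$\GHom(P|_{\{y\}\times M},\Oh_{Z_{y'}})$, and by flatness
$P|_{\{y\}\times M}$ resolves $\Oh_{Z_y}$.

(c) The invariant functions on a cluster are the constants, so
$Q_0^\vee=\Oh_{Y\times Y}$. Hence $H_0(Q)$ is the structure sheaf of the zero
scheme of the section $\Oh_{Y\times Y}\to Q_1^\vee$. Take any morphism of
schemes $(f_1,f_2)\colon S\to Y\times Y$, and let
$\sZ_1,\sZ_2\subset S\times M$ be the corresponding families. The section
pulls back to the composite
\[
(f_1\times1)^*P_1\to\Oh_{S\times M}\to\Oh_{\sZ_2},
\]
in which the image of the first map is the ideal of $\sZ_1$. It vanishes if
and only if $\sZ_2\subset\sZ_1$. Both families are finite and flat of degree
$|G|$, so this means that $\sZ_1=\sZ_2$, or equivalently $f_1=f_2$. The zero
scheme is therefore $\Delta$.

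(d) Let $i\colon\sZ\to Y\times M$ be the inclusion, so that
$Q|_\Delta=[\pr_{Y*}(i_*W\otimes P)]^G$. The usual formula for a dualising
sheaf in terms of an embedding in a smooth $Y$-scheme \cite[III.8]{Ha} reads
$i_*W\cong P^\vee\otimes\pr_M^*\om_M[n]$. Hence
\[
i_*W\otimes P\cong\R\!\sHom(\Oh_\sZ,\Oh_\sZ)\otimes\pr_M^*\om_M[n].
\]
The lowest cohomology sheaf of this complex lies in degree $-n$ and is
$q^*\om_M=p^*\tau^*\om_X$. Applying $[p_*(-)]^G$ to it gives $\tau^*\om_X$.
\end{proof}

%=======================================================================
\section{Proof of the main theorem}
%=======================================================================

Assume now that $\dim Y\times_XY\le n+1$. Let $\nu\colon V\to Y$ be the
normalisation and $U\subset V$ the nonsingular locus. The proof of
Theorem~\ref{main} takes five steps.

\Step1
{\em The pullback of $Q$ to $U\times U$ resolves the diagonal.}
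Clusters lying over different points of $X$ are disjoint. So by
Lemma~\ref{kernel}(b), the fibres of the pullback are exact outside
$U\times_XU$. Since $\nu$ is finite, this set has codimension at least $n-1$.
By Lemma~\ref{ends}, their $n$th homology vanishes outside
$\Gamma=U\times_YU$, which has codimension $n$. Thus Lemma~\ref{acyclic}
applies, and by Lemma~\ref{kernel}(c) the pullback is a resolution of
$\Oh_\Gamma$.

The scheme $\Gamma$ contains the diagonal $\Delta_U$, and coincides with it
over the dense open set of $Y$ where $\nu$ is an isomorphism. Since
$\Gamma\to Y$ has finite fibres, the kernel of $\Oh_\Gamma\to\Oh_{\Delta_U}$
is supported in dimension less than $n$. It is zero by the last part of
Lemma~\ref{acyclic}. Hence $\Gamma=\Delta_U$ as schemes.

\Step2
{\em $Y$ is nonsingular and $Q$ resolves $\Oh_\Delta$.}
Apply Proposition~\ref{criterion} to $(\nu\times\nu)^*Q$. Condition (i) is
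Step~1, and (ii) follows from Lemmas~\ref{kernel}(b) and~\ref{ends}. We
conclude that $V=U$. Step~1 now says that $V\times_YV$ is the diagonal of $V$.
So $\nu$ is a finite monomorphism, hence a closed embedding, and hence an
isomorphism onto the variety $Y$. Thus $Y=U$.

\Step3
{\em $\tau$ is crepant.}
The diagonal of the nonsingular variety $Y$ has conormal bundle $\Om_Y$. So by
Step~2 and Lemma~\ref{kernel}(d),
\[
\om_Y\cong\sTor_n^{Y\times Y}(\Oh_\Delta,\Oh_\Delta)
=H_n(Q|_\Delta)\cong\tau^*\om_X.
\]

\Step4
{\em $\Phi$ is fully faithful.}
Step~2 and Lemma~\ref{kernel}(a) give an isomorphism $\Psi\Phi\cong\id$. It
follows formally that the counit $\Psi\Phi\to\id$ is invertible (compare
\cite[Lemma~A1.1.1]{J}). Indeed, the isomorphism turns the counit into an
endomorphism $e$ of the identity functor. Every object $E$ is isomorphic to
one of the form $\Psi N$, so $e_E$ has a right inverse by the triangle
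identity. By naturality $e_E$ commutes with this right inverse, so it is
invertible.

\Step5
{\em $\Phi$ is essentially surjective.}
As in Bridgeland \cite{Br}, we use Serre duality to split a triangle. The
$G$-bundles generate $\D^G(M)$, so it is enough to show that the unit
$N\to\Phi\Psi N$ is an isomorphism for each $G$-bundle $N$. This is a local
question on $X$, and we may take $X=\Spec R$. Put $B=\Phi\Psi N$ and form the
triangle
\[
C\to N\to B\to C[1].
\]
Step~4 gives $\Psi C=0$, so $\RHom(C,B)^G=0$ by adjunction.

For $x\in X$, let $K$ be the Koszul complex on a set of generators of the
maximal ideal of $x$ in $R$. Then $\RHom(C,B\otimes_RK)^G=0$, and
$B\otimes_RK$ has finite support. By (\ref{serre}),
\[
\RHom(B,C)^G\otimes_RK^\vee=\RHom(B\otimes_RK,C)^G=0.
\]
The cohomology of $\RHom(B,C)^G$ is finitely generated over $R$, so it
vanishes at $x$ by Nakayama's lemma. As $x$ was arbitrary, the map
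$B\to C[1]$ is zero. Thus $C$ is a direct summand of $N$, and so is a bundle.
Over $X^\circ$ the functor $\Phi$ is $\pi^*$, which is an equivalence by
Galois descent. Hence $C$ has rank zero, and $C=0$.

Theorem~\ref{main} is proved. \qed

%=======================================================================
\section{Nakamura's conjecture}
%=======================================================================

\subsection{Proof of Theorem~\ref{three}}

The argument follows \cite[Section~8]{BKR}, with a count of ranks in place of
the comparison of Grothendieck groups. Whenever Theorem~\ref{main} applies,
the tangent space to $\GHilb M$ at $y\in Y$ is
\[
\GHom(I_{Z_y},\Oh_{Z_y})=\GExt^1(\Oh_{Z_y},\Oh_{Z_y})=\Ext^1_Y(\Oh_y,\Oh_y),
\]
of dimension $n$. So $\GHilb M$ is nonsingular along $Y$, and $Y$ is an open
and closed subscheme.

Every $Z_y$ is locally regular. For if $m\in Z_y$ has stabiliser $H$, then
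over a small classical neighbourhood of $y$ the part of $\sZ$ near $m$ is a
finite flat family whose general member is a free $H$-orbit, and the character
of $H$ is constant in such a family.

Now let $n\le3$, and suppose that $Z$ is a $G$-cluster not in $Y$. Its
invariant functions are constant, so it is supported on a single orbit
$x\in X$. The object $E=\Psi\Oh_Z$ is nonzero and supported on $\tau^{-1}(x)$.
For all $y\in Y$, Lemma~\ref{ends} gives
\[
\Ext^i_Y(E,\Oh_y)=\GExt^i(\Oh_Z,\Oh_{Z_y})=0
\quad\text{for $i\le0$ and for $i\ge n$.}
\]
Each minimal model of $E$ therefore has the form $E_2\to E_1$, and this map is
generically an isomorphism. If $n\le2$ then $E_2=0$, so $E=0$, a
contradiction. Hence $n=3$ and $E=F[1]$, where $F$ is a nonzero sheaf whose
support is a surface in $\tau^{-1}(x)$, locally cut out by a determinant.

We claim that $Z$ is not locally regular. Suppose that it is, and take
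$m\in Z$ with stabiliser $H$. For any $G$-bundle $N$, the space
\[
\GHom(N,\Oh_Z)\cong\Hom_H(N(m),\C[H])
\]
has dimension $\rank N$, and the higher $\GExt$ groups vanish. By additivity
the Euler characteristic $\chi^G(N,\Oh_Z)$ equals $\rank N$ for all
$N\in\D^G(M)$. So for any line bundle $L$ on $Y$,
\[
-\chi(F\otimes L)=\chi(L^{-1},E)=\chi^G(\Phi L^{-1},\Oh_Z)=1.
\]
But $F$ has projective support, so $\chi(F\otimes L)>0$ when $L$ is
sufficiently ample. This proves the claim.

Finally let $M=\C^3$ and $G\subset\SL(3,\C)$. Then $x$ must be the origin,
since otherwise the translates of the surface in $\tau^{-1}(x)$ under scaling
would be dense in $Y$ while lying over a curve in $X$. A cluster at the origin
is locally regular by definition. So no such $Z$ exists, and $Y=\GHilb\C^3$.
\qed

\subsection{An example: a cluster that is not locally regular}
\label{example}

Let $G=S_3$ act on $\PP^1$ by $t\mapsto e^{2\pi i/3}t$ and $t\mapsto1/t$, and
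diagonally on $(\PP^1)^3$. Only finitely many points have nontrivial
stabiliser. Obtain $M$ by deleting all of them except $(0,0,0)$ and
$(\infty,\infty,\infty)$. These two form one orbit, and their stabiliser
$H=\mathbb Z/3$ acts on the tangent spaces by scalars, with determinant one.
So $\om_M$ is locally trivial as a $G$-sheaf.

The ideal $(t_1^2,t_1t_2,t_2^2,t_3)$ defines an $H$-invariant subscheme at the
origin, whose functions form the representation
$\mathbf1\oplus\lambda\oplus\lambda$ for a nontrivial character $\lambda$ of
$H$. Inducing to $S_3$ gives the trivial representation, the sign, and two
copies of the two dimensional irreducible representation. This is $\C[G]$.
The union of the two translates of the subscheme is therefore a $G$-cluster.
It is not locally regular, so it does not lie in $Y$.

%=======================================================================
\end{document}
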